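\documentclass[11pt, a4paper, oneside, reqno]{amsart}

\usepackage{amssymb}
\usepackage[a4paper, total={6.5in, 10in}]{geometry}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Roe}{C^*_u}

\theoremstyle{plain}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\numberwithin{equation}{section}

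\title[]{Decay rates of quasi-local operators and uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how fast the off-diagonal corners of an operator must decay for it to be a norm limit of band operators. On a space without property A, no rate $\omega$ with $\int^\infty R^{-2}\log\omega(R)\,dR>-\infty$ is sufficient. On a bounded degree graph of negative type, every rate for which the integral diverges is sufficient. This gives the exact threshold for such graphs, and it gives graphs without property A on which all exponentially decaying operators belong to the uniform Roe algebra.
\end{abstract}

\maketitle

\section{Introduction}

Roe's work on index theory for open manifolds \cite{Roe88, Roe96} gave rise to two ways of saying that an operator is almost local. Let $X$ be a uniformly locally finite metric space and $T$ a bounded operator on $\ell^2(X)$. One may ask that $T$ be a norm limit of band operators, which is to say that it belongs to the \emph{uniform Roe algebra} $\Roe(X)$. Or one may ask that $T$ be \emph{quasi-local}, meaning that
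\[
\omega_T(R):=\sup\big\{\|1_AT1_B\| \mid A,B\subseteq X,\ d(A,B)>R\big\}
\]
tends to zero as $R\to\infty$. The first condition implies the second, which is usually much easier to verify, and the question of the converse goes back to \cite[p.~20]{Roe96}. Engel \cite{Eng19} gave a positive answer for sufficiently fast decay under a polynomial growth assumption. \v{S}pakula and Tikuisis \cite{ST19} did so for spaces of straight finite decomposition complexity, and \v{S}pakula and Zhang \cite{SZ20} for all spaces with Yu's property A. Ozawa \cite{Oza25} found the first counterexamples, on spaces containing expanders, and Fu, Li and Zhang \cite{FLZ26} have now shown that every space without property A carries a counterexample. For other recent work on quantitative and dynamical aspects of quasi-locality, see \cite{ZZ26, Bra26}.

These results leave open the quantitative side of Roe's question. The operators met in practice come with an explicit bound on $\omega_T$, often an exponential one, and one would like to know which bounds force $T$ into $\Roe(X)$ when property A fails. Decay which beats the volume growth of $X$ does so by the Schur test. On a graph of exponential growth, however, this argument does not even cover the rate $e^{-\alpha R}$ for small $\alpha>0$.

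In this paper we show that the dividing line is the logarithmic integral from the theory of quasi-analytic functions. By a \emph{rate} we mean a non-increasing function $\omega\colon[0,\infty)\to(0,\infty)$, and we call it \emph{quasi-analytic} if
\[
\int_1^\infty\frac{\log\omega(R)}{R^2}\,dR=-\infty .
\]
Rates which behave like $e^{-\alpha R}$ or $e^{-R/\log R}$ at infinity are quasi-analytic, while those which behave like $e^{-\sqrt R}$ or $e^{-R/(\log R)^2}$ are not. Our first result says that rates of the second kind never make up for the absence of property A.

\begin{theoremletter}[see Theorem \ref{thm:negative}]\label{thm:mainA}
Let $X$ be a uniformly locally finite metric space without property A, and let $\omega$ be a rate which is not quasi-analytic. Then there is a quasi-local operator $T\notin\Roe(X)$ with $\omega_T\leq\omega$.
\end{theoremletter}

Theorem \ref{thm:mainA} contains the implication from \cite{FLZ26} quoted above, which is not used in the proof; the new point is the control of the rate. One might expect the rate could be improved all the way to an exponential one, as it can for expanders. This is not so. We say that $X$ is of \emph{quasi-negative type} if its metric is comparable, up to multiplicative and additive constants, to the square of a Hilbertian distance. This holds for every space which embeds quasi-isometrically into $\ell^1$.

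\begin{theoremletter}[see Theorem \ref{thm:positive}]\label{thm:mainB}
Let $X$ be of quasi-negative type and of at most exponential growth. If $\omega_T\leq\omega$ for a quasi-analytic rate $\omega$, then $T\in\Roe(X)$. If $\omega_T$ decays exponentially, then so does the distance from $T$ to the operators of propagation at most $R$.
\end{theoremletter}

The hypothesis in Theorem \ref{thm:mainB} does not imply property A, as is shown by the graphs of large girth constructed by Ostrovskii \cite{Ost12}. The two theorems therefore meet.

\begin{theoremletter}[see Theorem \ref{thm:threshold}]\label{thm:mainC}
There is a connected graph $X$ of bounded degree such that, for every rate $\omega$, the algebra $\Roe(X)$ contains all bounded operators $T$ with $\omega_T\leq\omega$ if and only if $\omega$ is quasi-analytic. The same holds for every space as in Theorem \ref{thm:mainB} which lacks property A.
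\end{theoremletter}

Thus a rate forces approximability on \emph{some} space without property A exactly when it is quasi-analytic. In particular, property A is detected by the operators which are smooth with respect to all Lipschitz functions (Corollary \ref{cor:smooth}), but not by the exponentially decaying ones.

The proofs have parallels with two ideas from the work of Austad and Kyed \cite{AK26} on quantum metrics for group algebras. The first is their obstruction to matricial approximation for the free group \cite[Theorem A]{AK26}. A variance computation shows that the matrices $N^{-1}[\lambda_{gh^{-1}}]_{g,h}$, indexed by spheres, have uniformly bounded commutators with the Dirac operator, and yet they are almost annihilated by any scalar functional applied entrywise. For Theorem \ref{thm:mainA} we use matrices of the same form, with random signs in place of the group unitaries and a fourth moment in place of the variance. The second idea is to cancel an unwanted part of an operator by averaging its unitary conjugates \cite[Section 4.2]{AK26}. For Theorem \ref{thm:mainB} we average the conjugates $e^{i\theta\varphi}Te^{-i\theta\varphi}$ over a Gaussian function $\varphi$. The long-range entries cancel when $\theta$ is large, and quasi-analyticity carries the conclusion back to $\theta=0$.

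\subsubsection*{Notation}
Bounded functions on $X$ are identified with multiplication operators, and $T(x,y):=\langle T\delta_y,\delta_x\rangle$. For $Y\subseteq X$, operators on $\ell^2(Y)$ are extended by zero to $\ell^2(X)$. We write $|z|$ for the Euclidean norm on $\bbC^M$ and $u\cdot z:=\sum_ju_jz_j$. The Fourier transform is $\widehat g(t)=\int g(\theta)e^{-it\theta}\,d\theta$.

\subsubsection*{Acknowledgments}
Several ingredients are borrowed. Lemma \ref{lem:blocks} is a variant of a construction of Roe and Willett \cite{RW14}. The use of random subspaces to produce quasi-local operators, and the averaging argument in Proposition \ref{prop:matrix}(2), are due to Ozawa \cite{Oza25}. Lemma \ref{lem:sparse} is a multiscale form of the perceptron argument, as used for covering numbers in \cite{Zha02}, and the union bound over connected sets is modelled on \cite{BL06}. Lemma \ref{lem:profile} uses Ingham's construction \cite{Ing34}. The multipliers $e^{-s\psi}$ go back to Haagerup \cite{Haa79}, their analytic continuation on free groups to Pytlik and Szwarc \cite{PS86}, and their use against volume growth appears in \cite{GK04}. Lemma \ref{lem:continuity} should be compared with the commutator estimate in \cite{ST19} and with the study of Schur multipliers on quasi-local algebras in \cite{LZZ26}.

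\subsubsection*{AI declaration}
This paper, including its proofs, was written by an AI model.

\section{Preliminaries}

We collect here what is needed about uniform Roe algebras, followed by two facts from Fourier analysis, one for each side of the threshold.

\subsection{Uniform Roe algebras and property A}
Throughout, $(X,d)$ is a \emph{uniformly locally finite} metric space, so that
\[
N_X(R):=\sup_{x\in X}\big|\{y\in X\mid d(x,y)\leq R\}\big|<\infty\qquad\text{for all }R\geq0 .
\]
An operator $T$ has \emph{propagation at most $R$} if $T(x,y)=0$ whenever $d(x,y)>R$. The space of bounded operators with this property is denoted by $\calB_R$, and $\Roe(X)$ is the norm closure of $\bigcup_R\calB_R$. Clearly
\begin{equation}\label{eq:omega-dist}
\omega_T(R)\leq\dist(T,\calB_R).
\end{equation}
An operator is a \emph{ghost} if its entries vanish at infinity on $X\times X$.

We use the Schur test in the following form: if the entries of a matrix $Q$ are scalars or operators, and the sums of their norms along every row and every column are at most $c$, then $\|Q\|\leq c$. It implies that a ghost of finite propagation is compact. Property A enters only through the following two results.

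\begin{theorem}[{\cite[Proposition 3.1 and Theorem 4.1]{Sak14}}]\label{thm:sako}
The space $X$ has property A if and only if, for all $c\in(0,1)$ and $R>0$, there is $S>0$ such that every $a\in\calB_R$ satisfies $\|a\xi\|\geq c\|a\|\|\xi\|$ for some non-zero $\xi\in\ell^2(X)$ whose support has diameter at most $S$.
\end{theorem}

\begin{theorem}[\cite{SZ20}]\label{thm:SZ}
If $X$ has property A, then every quasi-local operator on $\ell^2(X)$ belongs to $\Roe(X)$.
\end{theorem}

\subsection{Rates and the logarithmic integral}
A rate which is not quasi-analytic leaves room for cut-off functions.

\begin{lemma}\label{lem:profile}
Let $\omega\leq1$ be a rate which is not quasi-analytic, and let $r\geq1$. There are a constant $C$ and a continuous function $\chi\colon[0,1]\to[0,1]$, with $\chi=0$ on $[0,1/2]$ and $\chi(1)=1$, such that for every $n\geq0$ some polynomial of degree at most $n$ is uniformly within $C\omega(r(n+1))^5$ of $\chi$ on $[0,1]$.
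\end{lemma}

\begin{proof}
The function $w(t):=-5\log\omega(rt)+2\log(1+t)$ is non-negative and non-decreasing, and $\int_1^\infty w(t)t^{-2}\,dt<\infty$. For $j\geq1$ put $t_j:=\inf\{t\geq1\mid w(t)\geq j\}$. At most $w(t)$ of these numbers are smaller than $t$, so
\[
\sum_j\frac1{t_j}=\sum_j\int_{t_j}^\infty\frac{dt}{t^2}\leq\int_1^\infty\frac{w(t)}{t^2}\,dt<\infty .
\]
Choose $j_0$ with $\sum_{j>j_0}e/t_j\leq\pi/6$. Let $\nu$ be the law of $\sum_{j>j_0}(e/t_j)U_j$, where the $U_j$ are independent and uniform on $[-1,1]$. Then $\nu$ is symmetric and supported in $[-\pi/6,\pi/6]$, and
\[
\widehat\nu(t)=\prod_{j>j_0}\frac{\sin(et/t_j)}{et/t_j}.
\]
If $t\geq1$, then $t_j\leq t$ for all $j\leq w(t)$. Hence at least $w(t)-j_0-1$ of the factors have modulus at most $1/e$, and the numbers $c_n:=\widehat\nu(n)^2$ satisfy
\[
0\leq c_n\leq|\widehat\nu(n)|\leq e^{j_0+1}(1+n)^{-2}\omega(rn)^5\qquad\text{for }n\geq1 .
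\]
It follows that $p(\theta):=1+2\sum_{n\geq1}c_n\cos n\theta$ is a continuous density for $\nu*\nu$ on the circle. So $0\leq p\leq p(0)$, and $p(\theta)=0$ for $\pi/3\leq|\theta|\leq\pi$. Define $\chi(\cos\theta):=p(\theta)/p(0)$. Since $\cos n\theta$ is a polynomial of degree $n$ in $\cos\theta$, the partial sums of the series are the required polynomials.
\end{proof}

In the other direction we rely on the theorem of Paley and Wiener \cite[Theorem XII]{PW34}: if a non-zero $g\in L^2(\bbR)$ vanishes on a half-line, then $\int_\bbR(1+t^2)^{-1}\log|\widehat g(t)|\,dt>-\infty$.

\begin{lemma}\label{lem:uniqueness}
Let $\omega$ be a quasi-analytic rate and let $g\in C_c(\bbR)$. If there are $c,C>0$ such that $|\widehat g(t)|\leq C\big(\omega(c|t|)+e^{-c|t|}\big)$ for all $t\in\bbR$, then $g=0$.
\end{lemma}

\begin{proof}
We may assume $\omega\leq1$. Put $w:=-\log\omega$. By the theorem of Paley and Wiener, it is enough to see that $\int_1^\infty\min\{w(t),t\}\,t^{-2}\,dt=\infty$. This is clear if $w(t)\leq t$ for all large $t$. Otherwise there are arbitrarily large $t_0$ with $w(t_0)>t_0$. As $w$ is non-decreasing, each interval $[t_0,2t_0]$ then contributes at least $1/2$ to the integral.
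\end{proof}

\section{Spaces without property A}\label{sec:negative}

The goal of this section is the following result.

\begin{theorem}\label{thm:negative}
Suppose that $X$ does not have property A, and let $\omega$ be a rate which is not quasi-analytic. Then there is a quasi-local ghost $T\notin\Roe(X)$ with $\omega_T\leq\omega$.
\end{theorem}

The operator will be a direct sum over finite subsets of $X$. On each subset we start from an operator $F$ with good decay and very small entries. We then multiply its entries by a random kernel of rank at most $M$. This destroys approximability when $M$ is large, while its effect on the decay is bounded independently of $M$.

\subsection{Blocks}

\begin{definition}
An \emph{$(r,k)$-block} in $X$ is a pair $(Y,h)$, where $Y\subseteq X$ is finite and $h$ is a positive operator on $\ell^2(Y)$ of norm one and propagation at most $r$, such that $\|h^k\delta_x\|\leq4^{-k}$ for all $x\in Y$.
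\end{definition}

\begin{lemma}\label{lem:blocks}
If $X$ does not have property A, then there is $r\geq1$ such that, for every $k\in\bbN$ and every finite $Z\subseteq X$, there is an $(r,k)$-block $(Y,h)$ with $Y\cap Z=\emptyset$.
\end{lemma}

\begin{proof}
Let $c\in(0,1)$ and $R\geq1$ be such that the condition in Theorem \ref{thm:sako} fails. Fix $c<\lambda<\mu<1$ and $m\in\bbN$ with $(c/\lambda)^m\leq1/4$, and set $r:=2mR$. Given $k$ and $Z$, choose $j$ with $|Z|^{1/2}(c/\mu)^j\leq\sqrt\mu-\sqrt\lambda$, and put $S:=4R\max\{j,mk\}$. There is $a\in\calB_R$ of norm one such that $\|a\xi\|\leq c\|\xi\|$ whenever the support of $\xi$ has diameter at most $S$.

For a finite set $Y$, let $b_Y:=1_Ya^*a1_Y$. The support of $b_Y^i\delta_x$ has diameter at most $4Ri$, so induction gives
\[
\|b_Y^i\delta_x\|\leq c^i\qquad\text{for }i\leq\max\{j,mk\}.
\]
Choose a finite set $Y_0$ with $\|b_{Y_0}\|\geq\mu$, and a unit eigenvector $v$ for the largest eigenvalue of $b_{Y_0}$. Then $|v(x)|\leq\mu^{-j}|\langle v,b_{Y_0}^j\delta_x\rangle|\leq(c/\mu)^j$ for all $x$. With $Y:=Y_0\setminus Z$ we get
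\[
\|a1_Yv\|\geq\|av\|-\|1_Zv\|\geq\sqrt\lambda ,
\]
so $\|b_Y\|\geq\lambda$. The operator $h:=(b_Y/\|b_Y\|)^m$ has the required properties.
\end{proof}

\subsection{Random signs}
Fix $r\geq1$ and an integer $M\geq2$, and put $D:=N_X(r)$. Choose $k=k(r,M)$ so large that
\begin{equation}\label{eq:choice-k}
2M^4\,4^{-k}\log(4K)\leq1,\qquad\text{where }K:=D^{8k}(4M+1)^2 .
\end{equation}
This is possible because $\log K$ grows linearly in $k$. Let $(Y,h)$ be an $(r,k)$-block, let $H\subseteq\ell^2(Y)$ be the spectral subspace of $h$ for $[1/2,1]$, and let $v\in H$ be a unit vector with $hv=v$. We view elements of $\ell^2(Y)\otimes\bbC^M$ as functions $Y\to\bbC^M$, on which operators on $\ell^2(Y)$ act coordinatewise.

\begin{proposition}\label{prop:signs}
There are a subset $Y'\subseteq Y$ with $\|1_{Y'}v\|^2\geq2/3$, and a function $u=(u_1,\dots,u_M)$ on $Y$ with values in $\{\pm1\}^M$ on $Y'$ and equal to zero off $Y'$, such that the operator
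\[
V\colon H\otimes\bbC^M\to\ell^2(Y),\qquad(V\xi)(x):=u(x)\cdot\xi(x),
\]
satisfies
\begin{equation}\label{eq:flat}
\|1_AV\xi\|^2\leq64\,\|\xi\|\,\|1_A\xi\|\qquad\text{for all }A\subseteq X\text{ and }\xi\in H\otimes\bbC^M .
\end{equation}
\end{proposition}

The signs have to work for all $\xi$ at once, and we have no bound on $|Y|$. We therefore first approximate $\xi$, at every scale, by a sum of a small number of standard pieces.

Turn $Y$ into a graph by joining points at distance at most $r$, and let $\varrho$ be the graph distance. A $\varrho$-ball of radius $n$ has at most $D^n$ points. Put
\[
G:=(2h)^k,\qquad\eta:=2^{-k},\qquad\mathcal E:=\{\pm e_j,\pm ie_j\mid1\leq j\leq M\}\subseteq\bbC^M .
\]
Then $\|G\delta_x\|\leq\eta$, and $G^2\delta_x$ is supported in the $\varrho$-ball of radius $2k$ about $x$. A \emph{configuration} of size $n\geq0$ is a multiset of $n$ pairs $(x_i,z_i)\in Y\times\mathcal E$. Its \emph{field} is
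\[
w:=\eta^{-2}\sum_{i=1}^nG^2\delta_{x_i}\otimes z_i ,
\]
and its \emph{halo} is the union of the $\varrho$-balls of radius $2k$ about the points $x_i$. The field is supported in the halo. Joining $i$ and $i'$ when $\varrho(x_i,x_{i'})\leq4k$ splits a configuration into \emph{connected} components, and their halos are disjoint.

\begin{lemma}\label{lem:sparse}
For every $\zeta\in\ell^2(Y)\otimes\bbC^M$ there are configurations of sizes $n_l$ and with fields $w_l$, indexed by $l\in\bbZ$, such that
\[
\big|2^{-l}(G\zeta)(x)-w_l(x)\big|\leq\sqrt{2M}\quad\text{for all }x\text{ and }l,\qquad\text{and}\qquad\sum_{l\in\bbZ}4^ln_l\leq2\eta^2\|\zeta\|^2 .
\]
\end{lemma}

\begin{proof}
Start with $\rho:=\zeta$ and run through the integers $l$ in decreasing order. At stage $l$, as long as there is $(x,z)\in Y\times\mathcal E$ with $\operatorname{Re}\langle(G\rho)(x),z\rangle>2^l$, replace $\rho$ by $\rho-2^l\eta^{-2}G\delta_x\otimes z$. Nothing happens while $2^l\geq\eta\|\zeta\|$. Since $\langle(G\rho)(x),z\rangle=\langle\rho,G\delta_x\otimes z\rangle$, each replacement decreases $\|\rho\|^2$ by at least
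\[
2\cdot4^l\eta^{-2}-4^l\eta^{-4}\|G\delta_x\|^2\geq4^l\eta^{-2}.
\]
So stage $l$ ends after a finite number $m_l$ of replacements, and $\sum_l4^lm_l\leq\eta^2\|\zeta\|^2$.

At the end of stage $l$, the real and imaginary parts of all coordinates of $G\rho$ have modulus at most $2^l$. Hence $|(G\rho)(x)|\leq\sqrt{2M}\,2^l$ for all $x$. Moreover $G\zeta-G\rho=2^lw_l$, where $w_l$ is the field of the configuration in which each pair used at a stage $j\geq l$ is repeated $2^{j-l}$ times. Its size is $n_l=\sum_{j\geq l}2^{j-l}m_j$, and so $\sum_l4^ln_l=2\sum_j4^jm_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:signs}]
For $\varepsilon\in\{\pm1\}^M$ and $z\in\bbC^M\setminus\{0\}$, put
\[
q(\varepsilon,z):=\frac{|\varepsilon\cdot z|^4}{|z|^4}\in[0,M^2],
\]
and put $q(\varepsilon,0):=0$. If $\varepsilon$ is uniformly distributed, expanding the fourth power gives $\bbE\,q(\varepsilon,z)\leq3$.

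Choose the vectors $\varepsilon(x)\in\{\pm1\}^M$, $x\in Y$, independently and uniformly. For a field $w$, let $I(w):=\{x\mid3M\leq|w(x)|\leq9M\}$. Call a connected configuration of size $n\geq1$ with field $w$ \emph{bad} if
\[
\sum_{x\in I(w)}q(\varepsilon(x),w(x))>6|I(w)|+M^2n\log(4K).
\]
As $e^t\leq1+2t$ on $[0,1]$, we have
\[
\bbE\exp\Big(M^{-2}\sum_{x\in I(w)}q(\varepsilon(x),w(x))\Big)\leq\exp\big(6M^{-2}|I(w)|\big).
\]
By Markov's inequality, the configuration is bad with probability at most $(4K)^{-n}$.

Next, at most $K^n$ connected configurations of size $n$ contain a given point $x$ in their halo. Indeed, traverse a spanning tree of such a configuration, starting from an index $i$ with $\varrho(x,x_i)\leq2k$. This gives a sequence of $2n-1$ points, in which the first is within $4k$ of $x$ and each of the others is within $4k$ of its predecessor. Mark each term with $z_i$ if it is the first visit to the index $i$, and with a blank otherwise. The marked sequence determines the configuration, and there are at most $(D^{4k}(4M+1))^{2n-1}\leq K^n$ marked sequences.

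Let $Y'$ consist of the points which lie in the halo of no bad configuration. Then $\bbP(x\notin Y')\leq\sum_{n\geq1}4^{-n}=1/3$ for every $x\in Y$. We may therefore fix $\varepsilon$ such that $\|1_{Y'}v\|^2\geq2/3$, and we set $u:=1_{Y'}\varepsilon$. Splitting into connected components, we see that \emph{every} configuration, of size $n$ and with field $w$, satisfies
\begin{equation}\label{eq:good-config}
\sum_{x\in I(w)\cap Y'}q(\varepsilon(x),w(x))\leq6|I(w)|+M^2n\log(4K),
\end{equation}
because the bad components contribute nothing to the left-hand side.

Now let $\xi\in H\otimes\bbC^M$. Since $2h\geq1$ on $H$, we can write $\xi=G\zeta$ with $\|\zeta\|\leq\|\xi\|$. Let $w_l$ and $n_l$ be given by Lemma \ref{lem:sparse}, and partition the support of $\xi$ into the sets
\[
Y_l:=\{x\mid4M<2^{-l}|\xi(x)|\leq8M\},\qquad l\in\bbZ .
\]
Note that $\sqrt{2M}\leq M$. For $x\in Y_l$ we thus have $x\in I(w_l)$ and $|w_l(x)|\leq\frac54\,2^{-l}|\xi(x)|$, and also
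\[
2^{-l}|\varepsilon(x)\cdot\xi(x)|\leq|\varepsilon(x)\cdot w_l(x)|+\sqrt2\,M .
\]
Dividing by $2^{-l}|\xi(x)|$ and taking fourth powers gives
\begin{equation}\label{eq:compare-q}
q(\varepsilon(x),\xi(x))\leq\Big(\tfrac54\,q(\varepsilon(x),w_l(x))^{1/4}+\tfrac12\Big)^4\leq20\,q(\varepsilon(x),w_l(x))+\tfrac12 .
\end{equation}
On the other hand, $x\in I(w_l)$ implies $2M\,2^l\leq|\xi(x)|$. Summing a geometric series for each $x$, we get
\begin{equation}\label{eq:level-sets}
\sum_l64M^24^l\,|I(w_l)|\leq\tfrac{64}{3}\|\xi\|^2 .
\end{equation}
We have $|\xi(x)|^2\leq64M^24^l$ on $Y_l$. Hence \eqref{eq:compare-q}, \eqref{eq:good-config}, \eqref{eq:level-sets}, Lemma \ref{lem:sparse} and \eqref{eq:choice-k} yield
\begin{align*}
\sum_{x\in Y'}q(\varepsilon(x),\xi(x))|\xi(x)|^2
&\leq\tfrac12\|\xi\|^2+20\sum_l64M^24^l\big(6|I(w_l)|+M^2n_l\log(4K)\big)\\
&\leq\big(\tfrac12+2560+2560\,M^44^{-k}\log(4K)\big)\|\xi\|^2\\
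&\leq64^2\|\xi\|^2 .
\end{align*}
Finally, $|(V\xi)(x)|^2=q(\varepsilon(x),\xi(x))^{1/2}|\xi(x)|^2$ for $x\in Y'$, so \eqref{eq:flat} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Passing to matrices}
We keep the notation of the previous subsection. Let $F$ be a positive contraction on $\ell^2(Y)$ with range in $H$ and with $Fv=v$. Define $\Phi\colon M_M(\bbC)\to B(\ell^2(Y))$ by
\[
\Phi(a):=V(F\otimes a)V^*=\sum_{i,j}a_{ij}\,u_iFu_j .
\]

\begin{proposition}\label{prop:matrix}
The map $\Phi$ has the following properties.
\begin{enumerate}
\item If $\|a\|\leq1$, then $\|\Phi(a)\|\leq64$ and $\omega_{\Phi(a)}\leq192\,\omega_F^{1/5}$.
\item If $M\geq(195N_X(R))^2$, then $\dist(\Phi(a),\calB_R)\geq1/3$ for some unitary $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:flat} we have $\|V\|\leq8$, which gives the norm bound. Let $A,B\subseteq X$, and let $\alpha$ and $\beta$ be the compressions of $1_A$ and $1_B$ to $H$. Then
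\[
\delta:=\|1_AF1_B\|=\|\alpha^{1/2}F\beta^{1/2}\| .
\]
For $t\in(0,1]$, let $Q_A$ and $Q_B$ be the spectral projections of $\alpha$ and $\beta$ for $(t^2,1]$, and let $Q_A^\perp$ and $Q_B^\perp$ be their complements in $H$. Then $\|Q_AFQ_B\|\leq t^{-2}\delta$. Vectors $\xi\in Q_A^\perp H\otimes\bbC^M$ satisfy $\|1_A\xi\|\leq t\|\xi\|$, so \eqref{eq:flat} gives $\|1_AV(Q_A^\perp\otimes1)\|\leq8\sqrt t$, and likewise for $B$. Writing $F=Q_A^\perp F+Q_AFQ_B^\perp+Q_AFQ_B$, we obtain
\[
\|1_A\Phi(a)1_B\|\leq64\big(2\sqrt t+t^{-2}\delta\big).
\]
Take $t=\delta^{2/5}$, or let $t\to0$ if $\delta=0$.

(2) Define $W\colon\ell^2(Y)\to\ell^2(Y)\otimes\bbC^M$ by $W\zeta:=M^{-1/2}(u_j\zeta)_j$, and consider
\[
P:=WFW^*=\frac1M\,[u_iFu_j]_{i,j}.
\]
Since $W^*W=1_{Y'}$, we have $\|P\|=\|F^{1/2}1_{Y'}F^{1/2}\|\geq\|1_{Y'}v\|^2\geq2/3$.

Let $(a_\gamma)$ be a family of $M^2$ unitaries in $M_M(\bbC)$ which are orthogonal for the Hilbert--Schmidt inner product, for instance the products of powers of the clock and shift matrices. The tensor $\sum b\otimes\overline b$ is the same for all orthonormal bases, so $M^{-1}\sum_\gamma a_\gamma\otimes\overline{a_\gamma}=\sum_{i,j}e_{ij}\otimes e_{ij}$. Therefore
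\[
P=M^{-2}\sum_\gamma\Phi(a_\gamma)\otimes\overline{a_\gamma}.
\]
Suppose that for each $\gamma$ there is $c_\gamma\in\calB_R$ with $\|\Phi(a_\gamma)-c_\gamma\|<1/3$. Then $\|c_\gamma\|\leq65$, and $Q:=M^{-2}\sum_\gamma c_\gamma\otimes\overline{a_\gamma}$ satisfies $\|Q\|>1/3$. However, the entries $Q(x,y)\in M_M(\bbC)$ vanish for $d(x,y)>R$, and
\[
\|Q(x,y)\|^2\leq\|Q(x,y)\|_{\mathrm{HS}}^2=M^{-3}\sum_\gamma|c_\gamma(x,y)|^2\leq\frac{65^2}{M}.
\]
The Schur test gives $\|Q\|\leq65N_X(R)M^{-1/2}\leq1/3$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
Replacing $\omega(R)$ by $\min\{\omega(R),(1+R)^{-1}\}$, which is still not quasi-analytic, we may assume that $\omega\leq1$ and that $\omega$ tends to zero. Let $r$ be given by Lemma \ref{lem:blocks}, and let $\chi$ and $C$ be given by Lemma \ref{lem:profile}.

For $n\geq1$, put $M_n:=(195\,nN_X(n))^2$ and $k_n:=k(r,M_n)$. Choose $(r,k_n)$-blocks $(Y_n,h_n)$ with the sets $Y_n$ pairwise disjoint, and set $F_n:=\chi(h_n)$. A polynomial in $h_n$ of degree at most $\lfloor R/r\rfloor$ belongs to $\calB_R$, so $\omega_{F_n}\leq C\omega^5$ by \eqref{eq:omega-dist}. Proposition \ref{prop:matrix}, applied to $F_n$, provides an operator $T_n=\Phi(a_n)$ on $\ell^2(Y_n)$, with $a_n$ unitary, such that
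\[
\|T_n\|\leq64,\qquad\omega_{T_n}\leq192\,C^{1/5}\omega,\qquad\dist(T_n,\calB_n)\geq1/3 .
\]
The direct sum $T:=\bigoplus_nT_n$ satisfies the first two bounds as well. Compression to $\ell^2(Y_n)$ preserves $\calB_n$, so $\dist(T,\calB_n)\geq1/3$ for all $n$. Hence $T\notin\Roe(X)$.

Since $0\leq\chi(t)\leq(2t)^{k_n}$ on $[0,1]$, the entries of $F_n$ have modulus at most $2^{-k_n}$. Those of $T_n$ thus have modulus at most $M_n2^{-k_n}$, which is at most $1/M_n$ by \eqref{eq:choice-k}. So $T$ is a ghost, and a suitable scalar multiple of $T$ has all the required properties.
\end{proof}

Multiplication operators by Lipschitz functions play the role of Dirac operators in this setting. Call $T$ \emph{smooth} if, for every Lipschitz function $\varphi\colon X\to\bbR$ and every $n\geq1$, the $n$-fold commutator $[(\varphi(x)-\varphi(y))^nT(x,y)]_{x,y}$ is the matrix of a bounded operator.

\begin{corollary}\label{cor:smooth}
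The space $X$ has property A if and only if every smooth operator belongs to $\Roe(X)$.
\end{corollary}

\begin{proof}
If $T$ is smooth, the closed graph theorem gives a constant $C$ with $\|[\varphi,T]\|\leq C$ for all $1$-Lipschitz functions $\varphi$. Taking $\varphi=\min\{d(\cdot,A),R\}$ shows that $\omega_T(R)\leq C/R$. One implication thus follows from Theorem \ref{thm:SZ}.

For the other, Theorem \ref{thm:negative} reduces us to showing that $\omega_T(R)\leq e^{-\sqrt R}$ implies smoothness. Let $\varphi$ be $1$-Lipschitz, let $P_m$ be the indicator function of $\{m\leq\varphi<m+1\}$, and put $B_j:=\sum_mP_{m+j}TP_m$ for $j\in\bbZ$. Then $\|B_j\|\leq\omega_T(|j|-2)$ for $|j|\geq2$. We also have $[\varphi,B_j]=jB_j+[\varphi-\lfloor\varphi\rfloor,B_j]$. The $n$-fold commutator of $\varphi$ with $B_j$ therefore has norm at most $(|j|+2)^n\|B_j\|$, and this is summable over $j$.
\end{proof}

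\begin{remark}\label{rem:expanders}
For expanders, which is the case treated in \cite{Oza25}, the construction gives exponential decay. Suppose $X$ is a bounded degree graph which contains the members of an expander sequence as disjoint subgraphs. On each member $Y$, let $h$ be the $r$-th power of the lazy random walk operator, with $r$ so large that its norm on the orthogonal complement of the constants is at most $1/8$. Then $\|h^k\delta_x\|\leq|Y|^{-1/2}+8^{-k}$, so $(Y,h)$ is an $(r,k)$-block once $|Y|$ is large. The projection $F$ onto the constants satisfies $\|F-h^n\|\leq8^{-n}$. Using it in place of $\chi(h)$, we obtain $T\notin\Roe(X)$ with $\omega_T(R)\leq192\cdot8^{-\lfloor R/r\rfloor/5}$.
\end{remark}

\section{Spaces of negative type}\label{sec:positive}

We now turn to quasi-analytic rates. By Remark \ref{rem:expanders}, a positive result requires some assumption on the geometry of $X$.

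\begin{definition}\label{def:negative-type}
The space $X$ is of \emph{quasi-negative type} if there are $a\geq1$ and a map $f$ from $X$ to a real Hilbert space such that $\psi(x,y):=\|f(x)-f(y)\|^2$ satisfies
\[
a^{-1}d(x,y)-a\leq\psi(x,y)\leq a\,d(x,y)+a\qquad\text{for all }x,y\in X .
\]
It has \emph{at most exponential growth} if there is $b>0$ with $N_X(R)\leq e^{b(R+1)}$ for all $R\geq0$.
\end{definition}

The metric of $\ell^1$ is the square of a Hilbertian distance. Both conditions therefore hold for a connected graph of bounded degree which embeds quasi-isometrically into $\ell^1$.

\begin{theorem}\label{thm:positive}
Let $X$ be of quasi-negative type and of at most exponential growth. Let $T$ be a bounded operator on $\ell^2(X)$ with $\omega_T\leq\omega$ for a quasi-analytic rate $\omega$. Then:
\begin{enumerate}
\item $T$ belongs to $\Roe(X)$;
\item if $T$ is a ghost, then it is compact;
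\item if $\omega$ decays exponentially, then so does $R\mapsto\dist(T,\calB_R)$.
\end{enumerate}
\end{theorem}

Until the proof is complete, we fix $f$, $\psi$, $a$ and $b$ as in Definition \ref{def:negative-type}. We also fix a quasi-local operator $T$ with $\|T\|\leq1$. Grouping the points $y$ according to the integer part of $d(x,y)$ shows that
\begin{equation}\label{eq:summable}
C_0:=\sup_x\sum_ye^{-(b+1)d(x,y)}<\infty .
\end{equation}

\subsection{Cancellation by averaging}
Let $(\varphi(x))_{x\in X}$ be the centred Gaussian process with covariance $\langle f(x),f(y)\rangle$, so that $\varphi(x)-\varphi(y)$ has variance $\psi(x,y)$. For $\theta\in\bbR$, define a matrix by
\[
T_\theta(x,y):=e^{-\theta^2\psi(x,y)/2}\,T(x,y).
\]
For every finite $Y\subseteq X$ we have
\begin{equation}\label{eq:average}
1_YT_\theta1_Y=\bbE\big[e^{i\theta\varphi}1_YT1_Ye^{-i\theta\varphi}\big].
\end{equation}
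Thus $T_\theta$ is bounded, and $T\mapsto T_\theta$ is a linear contraction on $B(\ell^2(X))$. Let $T_{\theta,R}\in\calB_R$ be obtained from $T_\theta$ by deleting the entries with $d(x,y)>R$. The next lemma records the cancellation which takes place for large $\theta$.

\begin{lemma}\label{lem:cancellation}
There are $\theta_0,C_1>0$ such that $\|T_\theta-T_{\theta,R}\|\leq C_1e^{-R}$ for all $|\theta|\geq\theta_0$ and $R\geq0$.
\end{lemma}

\begin{proof}
Let $\theta_0^2:=2a(b+2)$. For $|\theta|\geq\theta_0$ and $d(x,y)>R$,
\[
|T_\theta(x,y)|\leq e^{-\theta_0^2\psi(x,y)/2}\leq e^{a\theta_0^2/2}\,e^{-R}\,e^{-(b+1)d(x,y)}.
\]
Now apply \eqref{eq:summable} and the Schur test.
\end{proof}

To study the dependence on $\theta$, we use that $\varphi$ behaves like a Lipschitz function around most points. Put $L:=a/2+b+1$, and for $s\geq0$ consider the random set
\[
E_s:=\big\{x\in X\mid|\varphi(x)-\varphi(y)|\leq L\,d(x,y)+s\text{ for all }y\in X\big\}.
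\]

\begin{lemma}\label{lem:good-set}
There is a constant $C_2$ with the following property. If $Y\subseteq X$ is finite, and $Z$ is a random contraction on $\ell^2(Y)$ which may depend on $\varphi$, then
\[
\big\|\bbE[Z-1_{E_s}Z1_{E_s}]\big\|\leq C_2e^{-s/2}\qquad\text{for all }s\geq0 .
\]
\end{lemma}

\begin{proof}
We have $\bbE e^{\pm(\varphi(x)-\varphi(y))}=e^{\psi(x,y)/2}$. Markov's inequality and \eqref{eq:summable} give
\[
\bbP(x\notin E_s)\leq\sum_y2e^{\psi(x,y)/2-Ld(x,y)-s}\leq2e^{a/2}C_0e^{-s}=:p .
\]
Hence $\bbE\|1_{X\setminus E_s}\xi\|\leq\sqrt p$ for every unit vector $\xi$. Since $Z-1_{E_s}Z1_{E_s}=1_{X\setminus E_s}Z+1_{E_s}Z1_{X\setminus E_s}$, pairing with unit vectors bounds the norm in question by $2\sqrt p$.
\end{proof}

\begin{lemma}\label{lem:continuity}
The map $\theta\mapsto T_\theta$ is norm continuous.
\end{lemma}

\begin{proof}
If $\theta_1^2=\theta_2^2+\theta^2$, then $T_{\theta_1}-T_{\theta_2}=(T_\theta-T)_{\theta_2}$. So it is enough to prove continuity at zero.

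Fix $s\geq0$ and an integer $n\geq4$, and let $\theta\neq0$ be so small that $R_\theta:=L^{-1}\big(2\pi/(n|\theta|)-s\big)$ is positive. Let $Y$ be finite and put $E:=E_s\cap Y$. Partition $E$ into the sets
\[
A_j:=\big\{x\in E\mid\theta\varphi(x)\in[2\pi j/n,\,2\pi(j+1)/n)+2\pi\bbZ\big\},\qquad j\in\bbZ/n .
\]
The function $U:=\sum_je^{2\pi ij/n}1_{A_j}$ is uniformly within $2\pi/n$ of $e^{i\theta\varphi}1_E$, and
\[
UTU^*-1_ET1_E=\sum_{m\in\bbZ/n}(e^{2\pi im/n}-1)\sum_j1_{A_{j+m}}T1_{A_j}.
\]
The inner sum has norm $\max_j\|1_{A_{j+m}}T1_{A_j}\|\leq1$. If $m\notin\{0,\pm1\}$, then the values of $\varphi$ on $A_{j+m}$ and $A_j$ differ by more than $2\pi/(n|\theta|)$, so $d(A_{j+m},A_j)>R_\theta$. It follows that
\[
\big\|e^{i\theta\varphi}1_ET1_Ee^{-i\theta\varphi}-1_ET1_E\big\|\leq\frac{8\pi}n+2n\,\omega_T(R_\theta).
\]
Apply Lemma \ref{lem:good-set} to $Z:=\frac12\big(e^{i\theta\varphi}1_YT1_Ye^{-i\theta\varphi}-1_YT1_Y\big)$, use \eqref{eq:average}, and take the supremum over $Y$. This gives
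\[
\|T_\theta-T\|\leq2C_2e^{-s/2}+\frac{8\pi}n+2n\,\omega_T(R_\theta).
\]
Now let first $\theta\to0$ and then $n,s\to\infty$.
\end{proof}

\subsection{Continuation to \texorpdfstring{$\theta=0$}{zero}}
By Lemma \ref{lem:continuity}, the integral
\[
S(t):=\int_\bbR T_\theta\,e^{-\theta^2/2}e^{-it\theta}\,d\theta,\qquad t\in\bbR,
\]
converges in norm. The main estimate of this section says that $S$ inherits the decay of $T$, up to an exponentially small error.

\begin{proposition}\label{prop:fourier}
There are $c,C_3>0$ such that $\|S(t)\|\leq C_3\big(\omega_T(c|t|)+e^{-c|t|}\big)$ for all $t\in\bbR$.
\end{proposition}

\begin{proof}
Since $\|S(t)\|\leq\sqrt{2\pi}$, we may assume $|t|\geq8$. Let $Y$ be finite, and put $s:=|t|/8$ and $E:=E_s\cap Y$. The random operator
\[
Z:=\int_\bbR e^{i\theta\varphi}1_YT1_Ye^{-i\theta\varphi}\,e^{-\theta^2/2}e^{-it\theta}\,d\theta
\]
has norm at most $\sqrt{2\pi}$, and $\bbE Z=1_YS(t)1_Y$ by \eqref{eq:average}. By Lemma \ref{lem:good-set},
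\begin{equation}\label{eq:discard}
\|1_YS(t)1_Y\|\leq\bbE\|1_EZ1_E\|+\sqrt{2\pi}\,C_2e^{-|t|/16}.
\end{equation}

Fix a sample $\varphi$. Let $P_m$ be the indicator function of $\{x\in E\mid m\leq\varphi(x)<m+1\}$, and put
\[
B_j:=\sum_mP_{m+j}TP_m,\qquad\beta:=\varphi-\lfloor\varphi\rfloor .
\]
Then $1_ET1_E=\sum_{j\in\bbZ}B_j$ is a finite sum, $\|B_j\|=\max_m\|P_{m+j}TP_m\|\leq1$, and
\[
1_EZ1_E=\sum_j\int_\bbR e^{i\theta\beta}B_je^{-i\theta\beta}\,e^{-\theta^2/2}e^{i(j-t)\theta}\,d\theta .
\]
The integrands are entire matrix-valued functions with Gaussian decay on horizontal strips. In the $j$-th term we move the contour to $\operatorname{Im}\theta=1$ if $j\geq t$, and to $\operatorname{Im}\theta=-1$ otherwise. On this line $\|e^{i\theta\beta}\|\,\|e^{-i\theta\beta}\|\leq e$, because $0\leq\beta<1$. We obtain
\begin{equation}\label{eq:contour}
\|1_EZ1_E\|\leq\sqrt{2\pi}\,e^{3/2}\sum_je^{-|j-t|}\|B_j\| .
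\end{equation}

Suppose that $|j|\geq|t|/2$, and let $x$ and $y$ lie in the supports of $P_{m+j}$ and $P_m$. Then
\[
L\,d(x,y)\geq|\varphi(x)-\varphi(y)|-s>|j|-1-s\geq|t|/4 ,
\]
so $\|B_j\|\leq\omega_T(|t|/(4L))$. These terms contribute at most $4\,\omega_T(|t|/(4L))$ to the sum in \eqref{eq:contour}. The terms with $|j|<|t|/2$ have $|j-t|>|t|/2$, and they contribute at most $2e^{-|t|/2}$. These bounds depend neither on $\varphi$ nor on $Y$. Together with \eqref{eq:discard}, they prove the claim with $c:=\min\{1/(4L),1/16\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
We may assume $\|T\|\leq1$. A quasi-analytic rate tends to zero, so $T$ is quasi-local and the results above apply. For a functional $\Lambda$ on $B(\ell^2(X))$ of norm at most one, put
\[
g(\theta):=\Lambda(T_\theta)\,e^{-\theta^2/2}.
\]
This function is continuous by Lemma \ref{lem:continuity}, and $g(0)=\Lambda(T)$. Moreover $\widehat g(t)=\Lambda(S(t))$, so Proposition \ref{prop:fourier} gives
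\begin{equation}\label{eq:ghat}
|\widehat g(t)|\leq C_3\big(\omega(c|t|)+e^{-c|t|}\big).
\end{equation}

Let $J$ be the closed linear span of the operators $T_{\theta,R}$, for $\theta\in\bbR$ and $R\geq0$. If $\Lambda$ vanishes on $J$, then $g$ is supported in $[-\theta_0,\theta_0]$ by Lemma \ref{lem:cancellation}. Lemma \ref{lem:uniqueness} and \eqref{eq:ghat} then force $g=0$, and in particular $\Lambda(T)=0$. By the Hahn--Banach theorem, $T\in J$. This proves (1). If $T$ is a ghost, then each $T_{\theta,R}$ is a ghost of finite propagation and hence compact, which proves (2).

For (3), let $\Lambda$ instead be any functional of norm at most one which vanishes on $\calB_R$. Since $\omega$ decays exponentially, \eqref{eq:ghat} and Fourier inversion show that $g$ extends holomorphically to a neighbourhood of a strip $|\operatorname{Im}\theta|\leq\kappa$, on which it is bounded by a constant $C_4$. Here $\kappa>0$ and $C_4$ are independent of $\Lambda$ and $R$. By Lemma \ref{lem:cancellation}, we also have $|g|\leq C_1e^{-R}$ on the interval $[\theta_0,\theta_0+1]$.

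Remove this interval from the rectangle $\{|\operatorname{Re}\theta|<\theta_0+2,\ |\operatorname{Im}\theta|<\kappa\}$, and let $\gamma\in(0,1)$ be the harmonic measure of the interval at $0$ in the resulting domain. The two-constants theorem, that is, the maximum principle for the subharmonic function $\log|g|$, gives
\[
|\Lambda(T)|=|g(0)|\leq C_4^{1-\gamma}C_1^\gamma\,e^{-\gamma R}.
\]
The supremum of the left-hand side over all such $\Lambda$ is $\dist(T,\calB_R)$.
\end{proof}

\subsection{Graphs of large girth}
It remains to see that Theorems \ref{thm:negative} and \ref{thm:positive} can apply to the same space. We use the theorem of Ostrovskii \cite{Ost12} that, for some $m\geq3$, there are finite connected $m$-regular graphs $\Gamma_n$ whose girths tend to infinity and which embed into $\ell^1$ with uniformly bounded distortion. The failure of property A for such graphs is due to Willett \cite{Wil11}; we include the short argument.

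\begin{theorem}\label{thm:threshold}
Let $X$ be a space without property A which is of quasi-negative type and of at most exponential growth. For a rate $\omega$, the following are equivalent:
\begin{enumerate}
\item every bounded operator $T$ with $\omega_T\leq\omega$ belongs to $\Roe(X)$;
\item every ghost $T$ with $\omega_T\leq\omega$ is compact;
\item $\omega$ is quasi-analytic.
\end{enumerate}
Moreover, there is a connected graph of bounded degree which satisfies the assumptions.
\end{theorem}

\begin{proof}
Compact operators belong to $\Roe(X)$, so the equivalences follow from Theorems \ref{thm:negative} and \ref{thm:positive}.

For the last claim, let $X$ be the graph obtained by identifying one vertex of each $\Gamma_n$ with the vertex $n$ of the half-line $\bbN$. It is connected and of bounded degree, so it has at most exponential growth. The distance between two vertices is the sum of the distances between their nearest-point projections to the half-line and to each $\Gamma_n$. Taking the $\ell^1$-sum of suitably normalised embeddings of the pieces, we see that $X$ admits a bi-Lipschitz embedding into $\ell^1$. Hence it is of quasi-negative type.

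The adjacency operator $a_n$ of $\Gamma_n$ has norm $m$ and belongs to $\calB_1$. Given $S\in\bbN$, choose $n$ so that the girth of $\Gamma_n$ exceeds $2S+4$. The balls of radius $S+1$ in $\Gamma_n$ are then isomorphic to balls in the $m$-regular tree, whose adjacency operator has norm $2\sqrt{m-1}$. So $\|a_n\xi\|\leq2\sqrt{m-1}\,\|\xi\|$ whenever the support of $\xi$ has diameter at most $S$. Since $2\sqrt{m-1}<m$, Theorem \ref{thm:sako} shows that $X$ does not have property A.
\end{proof}

\begin{corollary}
On the graph constructed above, the norm closure of the set of operators $T$ for which $\omega_T$ decays exponentially is equal to $\Roe(X)$. It is strictly contained in the algebra of quasi-local operators.
\end{corollary}

\begin{proof}
Operators of finite propagation decay exponentially, so the equality follows from Theorem \ref{thm:positive}. The inclusion is strict by Theorem \ref{thm:negative}.
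\end{proof}

\begin{remark}
Three different behaviours thus occur among connected graphs of bounded degree. With property A, every rate tending to zero forces approximability. For graphs of quasi-negative type without property A, exactly the quasi-analytic rates do. In the presence of expanders, some exponential rates fail as well. We do not have a geometric characterisation of the graphs on which all exponential rates suffice. In particular, the argument above does not decide whether coarse embeddability into Hilbert space is enough, since Lemma \ref{lem:cancellation} uses the linear lower bound on $\psi$.
\end{remark}

\end{document}
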